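\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\chicon}{\chi_{\nleftrightarrow}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Single-conflict colouring with many conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that every edge of a graph forbids at most $\mu$ pairs of colours on its ends. We ask how many colours guarantee a colouring with no forbidden pair. For planar graphs and every $\mu\ge2$, we show that the answer is exactly $2\mu+1+\lceil2\sqrt{\mu-1}\rceil$. It is still exactly this on a surface of Euler genus $g$, provided $\mu$ is at least a constant times $\sqrt{g+1}$. For smaller $\mu$ the answer is $\Theta(\sqrt{\mu}\,(g+1)^{1/4})$. This sharpens both terms in a bound of Dvo\v{r}\'ak, Esperet, Kang and Ozeki, and proves their Heawood-type conjecture with the best possible proportion of conflicts.
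\end{abstract}

\section{Introduction}\label{sec:intro}

Conflict colouring goes back to Dvo\v{r}\'ak and Postle~\cite{DvPo} and to Fraigniaud, Heinrich and Kosowski~\cite{FHK}. We study the version introduced by Dvo\v{r}\'ak, Esperet, Kang and Ozeki~\cite{DEKO}. Let $G$ be a loopless multigraph in which each edge $uv$ carries one pair $(a,b)\in[k]^2$, called a {\em conflict}. A colouring of the vertices from $[k]$ may not give both $a$ to $u$ and $b$ to $v$. The {\em single-conflict chromatic number} $\chicon(G)$ is the least $k$ such that a colouring exists however the conflicts are chosen. We write $f(g,\mu)$ for the maximum of $\chicon(G)$ over the multigraphs of maximum multiplicity at most $\mu$ that embed on a surface of Euler genus $g$.

Two examples indicate what to expect. First, a single coloured vertex can rule out $\mu$ colours at each of its neighbours. So two vertices with many common neighbours, one for each pair of colours, show that $f(0,\mu)>2\mu$~\cite{DEKO}. Second, the surface contains a complete multigraph on $\Theta(\sqrt{g+1})$ vertices, and this needs $\Omega(\sqrt\mu\,(g+1)^{1/4})$ colours. The main theorem of~\cite{DEKO} is that
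\begin{equation}\label{eq:old}
f(g,\mu)\le\max\bigl\{8\mu,\ O\bigl(\sqrt\mu\,(g+1)^{1/4}\log(\mu^2(g+2))\bigr)\bigr\}.
\end{equation}
Its authors raised the problems of removing the logarithm and of narrowing the gap between $2\mu$ and $8\mu$. We replace the first term by the exact optimum and the second by the right order of magnitude. Put
\[
P(\mu)=2\mu+1+\bigl\lceil2\sqrt{\mu-1}\,\bigr\rceil .
\]

\begin{theorem}\label{thm:surfaces}
There is a constant $C_1$ such that, for all $g\ge0$ and $\mu\ge1$,
\[
f(g,\mu)\le\max\bigl\{P(\mu),\ C_1\sqrt\mu\,(g+1)^{1/4}\bigr\}.
\]
\end{theorem}

\noindent
The first term cannot be lowered even by one, because of the following result.

\begin{theorem}\label{thm:planar}
For every $\mu\ge2$, we have $f(0,\mu)=P(\mu)$.
\end{theorem}

\noindent
The remaining planar value is $f(0,1)=4$, see~\cite{DEKO,HeZh}. For completeness we also record the second example above.

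\begin{proposition}\label{prop:complete}
There is a constant $c>0$ such that $f(g,\mu)\ge c\sqrt\mu\,(g+1)^{1/4}$ for all $g\ge0$ and $\mu\ge1$.
\end{proposition}

\noindent
Since $f$ is non-decreasing in $g$, these three statements give the following.

\begin{corollary}\label{cor:exact}
There is a constant $C_2$ such that $f(g,\mu)=P(\mu)$ whenever $\mu\ge C_2\sqrt{g+1}$. For all smaller $\mu$, we have $f(g,\mu)=\Theta(\sqrt\mu\,(g+1)^{1/4})$.
\end{corollary}

\noindent
Thus the genus has no effect at all until it is of order $\mu^2$, and by Proposition~\ref{prop:complete} this range is best possible up to the value of $C_2$.

Conjecture~3 of~\cite{DEKO} asks for constants $C,C'>0$ such that $k\ge C'\sqrt g$ colours suffice for a simple graph of Euler genus $g$ with at most $Ck$ conflicts per edge. It was noted there that $C$ must be less than $1/2$. Theorem~\ref{thm:surfaces} with $\mu=\lfloor Ck\rfloor$ shows that this is the only restriction.

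\begin{corollary}\label{cor:heawood}
For every $C<1/2$ there exists $C'$ with the following property. If $k\ge C'\sqrt{g+1}$, then every simple graph embeddable on a surface of Euler genus $g$, with at most $Ck$ conflicts from $[k]^2$ on each edge, has a colouring from $[k]$ that avoids all conflicts.
\end{corollary}

\noindent
For $g=0$ the conjecture places no condition on $k$. This case holds with $C=1/4$, since $f(0,\mu)\le4\mu$.

Let us compare with earlier work. Bradshaw and Masa\v{r}\'ik~\cite{BrMa} bounded $\chicon$ for degenerate graphs. Their result reduces the logarithm in~\eqref{eq:old} to its square root when $\mu=1$, but their bound for multigraphs grows exponentially in $\mu$. Casselgren and Eriksson~\cite{CaEr} studied planar graphs with small values of $\chicon$. For large $\mu$, the closest result we know is a decomposition theorem of Dvo\v{r}\'ak and Mohar~\cite{DvMo}: a graph of Euler genus $g$ is the union of a $2$-degenerate graph and a graph of maximum degree $O(g+1)$. Combined with the maximum degree bound of~\cite{DEKO}, it yields $f(g,\mu)\le2\mu+O(\sqrt{\mu(g+1)})$. This gives the leading term $2\mu$ when $g=o(\mu)$, and they also show that the degree in such a decomposition must be linear in $g$.

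One ingredient of Theorem~\ref{thm:surfaces} is a bound in terms of the number of edges.

\begin{theorem}\label{thm:edges}
If $G$ is a multigraph with $m$ edges and maximum multiplicity $\mu\ge1$, then $\chicon(G)\le\max\{2\mu,\lceil30(\mu m)^{1/4}\rceil\}$.
\end{theorem}

\noindent
A term linear in $\mu$ is needed here, since the star with $\mu$ leaves and all multiplicities $\mu$ has $m=\mu^2$ and $\chicon>\mu$. In particular, the bound $O((\mu m)^{1/4}\log(\mu m))$, stated as Theorem~4 in the arXiv version of~\cite{DEKO} and used there to derive~\eqref{eq:old}, requires a restriction on $\mu$. Our proofs do not depend on it.

When $g\ge1$ and $\mu<C_2\sqrt{g+1}$ we determine $f(g,\mu)$ only up to a constant factor, and we have not tried to optimise $C_1$ or $C_2$. There is a natural guess for the asymptotics over the whole range. By results of Kang and Kelly~\cite{KaKe} and Glock and Sudakov~\cite{GlSu}, the complete multigraph on $n$ vertices with multiplicity $\mu=o(n)$ has $\chicon=(1+o(1))\sqrt{\mu n}$, and the Heawood number is $(1+o(1))\sqrt{6g}$. So one might expect $f(g,\mu)$ to be asymptotic to the larger of $2\mu$ and $\sqrt\mu\,(6g)^{1/4}$. This is false when $\mu$ is of order $\sqrt g$.

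\begin{proposition}\label{prop:window}
There are arbitrarily large $g$ and $\mu$, with $\mu=\Theta(\sqrt g)$, for which $f(g,\mu)\ge1.01\max\{2\mu,\sqrt\mu\,(6g)^{1/4}\}$.
\end{proposition}

We prove Theorem~\ref{thm:planar} in Section~\ref{sec:planar}, Propositions~\ref{prop:complete} and~\ref{prop:window} in Section~\ref{sec:complete}, and Theorems~\ref{thm:surfaces} and~\ref{thm:edges} in Section~\ref{sec:proof}.

\subsection{Topological preliminaries}\label{sub:topological}

Surfaces are closed and connected, and embeddings need not be cellular; see~\cite{MoTh} for background. If a multigraph with $n\ge1$ vertices and $e$ edges is embedded on a surface of Euler genus $g$, and $d$ of its faces are open discs, then Euler's formula gives $n-e+d\ge2-g$. In particular, $e\le3(n+g)$ for simple graphs and $e\le2(n+g)$ for simple bipartite graphs. The Euler genus of $K_n$ is $(1+o(1))n^2/6$~\cite{Rin}.

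A {\em digon} is a face that is an open disc bounded by two parallel edges.

\begin{lemma}\label{lem:digons}
In a loopless multigraph with $n\ge3$ vertices embedded on a surface of Euler genus $g$, all but at most $6(n+g)$ edges have a digon on each side.
\end{lemma}

\begin{proof}
Suppose there are $d_2$ digons. As $n\ge3$, every other disc face has length at least $3$, so $3d-d_2\le2e$. Euler's formula now gives $d_2\ge e-3(n+g)$. The number of sides of edges that do not lie on a digon is $2e-2d_2\le6(n+g)$.
\end{proof}

\section{Definitions}\label{sec:definitions}

From now on we work with the underlying simple graph $G$. Each vertex $v$ has a list $L(v)$ of colours, and each edge $uv$ has a possibly empty set of conflicts from $L(u)\times L(v)$. A {\em colouring} chooses a colour from every list so that the pair chosen on an edge is never one of its conflicts. Then $f(g,\mu)\le k$ if and only if every graph embeddable on a surface of Euler genus $g$, with lists of size $k$ and at most $\mu$ conflicts per edge, has a colouring. The same then holds for longer lists.

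A colour $a$ at $u$ {\em blocks} a colour $b$ at a neighbour $v$ if $(a,b)$ is a conflict of $uv$. If $uv$ has at most $\mu$ conflicts, then all the colours of $u$ together block at most $\mu$ colours of $v$.

A {\em near-triangulation} is a plane graph whose outer face is bounded by a cycle and whose other faces are triangles. Given a triangle $T$ in a plane graph, an assignment of colours to its three vertices {\em extends inside $T$} if the vertices strictly inside $T$ can be coloured so that no conflict occurs on an edge strictly inside $T$.

For $\mu\ge2$ we fix the integers
\[
q=\bigl\lceil2\sqrt{\mu-1}\,\bigr\rceil,\qquad s=q+1,\qquad t=\lfloor q/2\rfloor-1,\qquad p=s-t=\lceil q/2\rceil+2,
\]
so that $P(\mu)=2\mu+s$. We have $2\le q\le\mu$ and $(t+1)(p-2)=\lfloor q^2/4\rfloor\ge\mu-1$. Hence $t\ge0$ and
\begin{equation}\label{eq:parameters}
t+3\le p\le\mu+1,\qquad (t+1)p\ge\mu+2t+1.
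\end{equation}

\section{Planar graphs}\label{sec:planar}

We begin with the construction. Its last step, with one copy for each pair of colours, is that of the first example in the introduction.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:planar}]
Let all lists be $[k]$, where $k=2\mu+q$. A {\em $j$-gadget} is a plane graph with outer triangle $uvz$, with no conflicts on this triangle and at most $\mu$ on every other edge, together with colours $\alpha,\beta$ and a set $B$ of $j$ colours. We require that no colouring gives $\alpha$ to $u$, gives $\beta$ to $v$, and gives a colour of $B$ to $z$. By relabelling, we may prescribe $\alpha$, $\beta$ and $B$ as we wish. A triangle is a $0$-gadget.

Let $0\le j<q$ and suppose that a $j$-gadget exists. We build a $(j+1)$-gadget for given $\alpha$, $\beta$ and $B$. Put a vertex $w$ inside the triangle $uvz$ and join it to all three vertices. Using the edges $uw$ and $vw$ and a $j$-gadget in the face $uvw$, we arrange that $\alpha$ and $\beta$ rule out $2\mu+j$ colours of $w$. Let $A$ be the set of the other $q-j$ colours. It remains to forbid all pairs in $A\times B$ on $(w,z)$, given $\alpha$ and $\beta$.

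For any one $a\in A$, a $j$-gadget in the face $uwz$ forbids $j$ of the $j+1$ pairs in $\{a\}\times B$. If $|A|\ge2$, a $j$-gadget in the face $vwz$ does the same for a second colour of $A$. We make the remaining pairs conflicts of $wz$. There is just one if $|A|=1$. Otherwise their number is
\[
(j+1)(q-j)-2j=(j+1)(q-j-2)+2\le(q-1)^2/4+2<\mu+1,
\]
so it is at most $\mu$, as required.

Now take a $q$-gadget, and add $\mu$ conflicts to each of $uz$ and $vz$ so that $\alpha$ and $\beta$ block the $2\mu$ colours of $z$ outside $B$. Then $(\alpha,\beta)$ does not extend. Glue $k^2$ such graphs along $uv$, one for each pair $(\alpha,\beta)$. The result is planar and has no colouring, so $f(0,\mu)>2\mu+q$.
\end{proof}

For the upper bound we use the induction scheme of Thomassen's proof of $5$-choosability~\cite{Tho}. There are two differences: we allow a few precolourings of the root edge to fail, and we remove boundary vertices two at a time.

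\begin{lemma}\label{lem:planar}
Let $\mu\ge2$, let $G$ be a near-triangulation with outer cycle $Z$, and let $xy$ be an edge of $Z$. Suppose that
\begin{enumerate}
\item the vertices not on $Z$ have lists of size at least $2\mu+s$,
\item the vertices of $Z$ other than $x$ and $y$ have lists of size at least $\mu+s$, and
\item the edges of $Z$ have at most $\mu+t$ conflicts each, and the other edges at most $\mu$.
\end{enumerate}
Then at most $t$ pairs in $L(x)\times L(y)$ fail to extend to a colouring of the graph obtained from $G$ by deleting the edge $xy$.
\end{lemma}

\begin{proof}
We call $xy$ the {\em root} and the failing pairs {\em bad}, and use induction on $|V(G)|$. We first note the following.
\begin{itemize}
\item[$(*)$] For every triangle $T=uvw$ of $G$ and every colour $a\in L(u)$, there are at most $t$ pairs $(b,c)\in L(v)\times L(w)$ such that $(a,b,c)$ does not extend inside $T$.
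\end{itemize}
This is trivial if no vertex is inside $T$. Otherwise take the triangulation bounded by $T$, remove the colours blocked by $a$ from the lists of the vertices inside $T$, and delete $u$. This leaves a smaller near-triangulation whose outer cycle consists of neighbours of $u$, and induction applies with root $vw$.

\smallskip\noindent{\em Case 1: $Z$ has a chord $vw$.}
The chord splits $G$ into near-triangulations $G_1$ and $G_2$, with the edge $xy$ in $G_1$. By induction, $G_2$ with root $vw$ has at most $t$ bad pairs. Add them to the conflicts of $vw$, which lies on the outer cycle of $G_1$, and apply induction to $G_1$. Every colouring obtained in this way extends to $G_2$.

\smallskip\noindent{\em Case 2: $Z$ is a triangle $xyz$.}
If $(a,b)$ is bad, then every $c\in L(z)$ is blocked by $a$, is blocked by $b$, or is such that $(a,b,c)$ does not extend inside $Z$. Suppose that two bad pairs differ in both coordinates. Summing over these two pairs and using $(*)$, we get
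\[
2(\mu+s)\le(\mu+t)+(\mu+t)+2t,
\]
which is false as $s=p+t>2t$. So all bad pairs share a coordinate, and by symmetry we may assume that they all give the colour $a$ to $x$.

At least $(\mu+s)-(\mu+t)=p$ colours of $z$ are not blocked by $a$. If there were $t+1$ bad pairs, we would obtain $(t+1)p$ pairs $(b,c)$, each of which is a conflict of $yz$ or is counted in $(*)$. Then $(t+1)p\le(\mu+t)+t$, contrary to~\eqref{eq:parameters}.

\smallskip\noindent{\em Case 3: $Z$ has no chord and has length at least $4$.}
Choose a path $z_0z_1z_2z_3$ in $Z$ with $z_1,z_2\notin\{x,y\}$. The vertices $z_1$ and $z_2$ have a common neighbour, and none of their common neighbours is on $Z$. The triangles containing the outer edge $z_1z_2$ are nested. Let $T=z_1z_2w$ be the outermost one.

Choose a set $A_1$ of $p$ colours of $z_1$ that occur in no conflict of $z_0z_1$, and a set $A_2$ of $p$ colours of $z_2$ that occur in no conflict of $z_2z_3$. By~\eqref{eq:parameters}, the number of pairs in $A_1\times A_2$ that are not conflicts of $z_1z_2$ is at least
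\[
p^2-\mu-t\ge p(p-t-1)+t+1\ge2p+t+1.
\]
Say that $(a,b)\in A_1\times A_2$ {\em excludes} $c\in L(w)$ if $a$ or $b$ blocks $c$, or if $(a,b,c)$ does not extend inside $T$. By $(*)$, the number of excluded colours, summed over all of $A_1\times A_2$, is at most $2p\mu+pt$. As $p\le\mu+1$, this is less than $(2p+t+1)(\mu+1)$. Hence some pair $(a,b)$ is not a conflict of $z_1z_2$ and excludes at most $\mu$ colours.

Give these colours to $z_1$ and $z_2$, and delete $z_1$, $z_2$ and the vertices inside $T$. Remove the excluded colours from $L(w)$, and remove the blocked colours from the lists of the other remaining neighbours of $z_1$ and $z_2$. By the choice of $T$, the only remaining common neighbour of $z_1$ and $z_2$ is $w$. Since $Z$ has no chord, what is left is therefore a near-triangulation. Its outer cycle is obtained from $Z$ by replacing $z_0z_1z_2z_3$ with a path through these neighbours. Each new outer vertex has lost at most $\mu$ colours, while $z_0$ and $z_3$ have lost none. So induction applies with root $xy$, and every colouring it provides extends to the deleted vertices.
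\end{proof}

The following consequence completes the proof of Theorem~\ref{thm:planar}. We shall need it again for general surfaces.

\begin{corollary}\label{cor:extend}
Let $\mu\ge2$, and let $G$ be a planar graph with lists of size $P(\mu)$ and at most $\mu$ conflicts per edge. If $uv$ is an edge, then every pair in $L(u)\times L(v)$ that is not a conflict of $uv$ extends to a colouring of $G$.
\end{corollary}

\begin{proof}
After adding vertices and edges with no conflicts, we may assume that $G$ is a triangulation with at least four vertices and outer face $uvw$. Delete $u$ and the colours blocked by its given colour. By Lemma~\ref{lem:planar} with root $vw$, at most $t$ pairs on $(v,w)$ are bad. At least $s>t$ colours of $w$ are blocked by neither of the two given colours, so one of them extends.
\end{proof}

\section{Complete graphs}\label{sec:complete}

In both constructions of this section, colours are copies of {\em points}, and copies of the same point at different vertices conflict. The first is a blow-up of the affine plane construction of~\cite{EGL,KTV}.

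\begin{proof}[Proof of Proposition~\ref{prop:complete}]
As $f(g,\mu)>2\mu$, we may assume that $g$ is large. By Bertrand's postulate there is a prime $\ell=\Omega(g^{1/4})$ such that $K_{\ell^2+1}$ has Euler genus at most $g$. Assign to its vertices distinct lines of the affine plane of order $\ell$, and give each vertex $\lfloor\sqrt\mu\rfloor$ copies of each point on its line. Every edge has at most $\mu$ conflicts. There are more vertices than points, so there is no colouring and $f(g,\mu)>\ell\lfloor\sqrt\mu\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Let $r$ be a large multiple of $4$. We first build a graph with lists of size $r$, at most $r$ conflicts per edge, and no colouring, on a set $W$ of $3r/4+1$ vertices. Start from one vertex with an empty list. Given an example with lists of size $j$, and $i$ with $i(j+i)\le r$, add $i$ new colours to every list. Also add a vertex with $j+i$ colours, each of which blocks all the new colours of the old vertices. There is still no colouring. We take this step $r/4$ times with $i=2$ and then $r/2$ times with $i=1$.

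Next take two further sets $U_1$ and $U_2$ of $4r$ vertices each. Orient the complete bipartite graph between them uniformly at random. Add each possible arc from $W$ to $U_2$ independently with probability $1/2$. By the Chernoff bound, there is an outcome in which every vertex has $(2+o(1))r$ out-neighbours and any two vertices have at most $(1+o(1))r$ common out-neighbours.

The points are the $8r$ elements of $U_1\cup U_2$. Give each vertex one copy of each of its out-neighbours, and give each vertex of $U_1\cup U_2$ also $r$ copies of itself. Between two vertices of $W$ we omit the conflicts coming from points, and keep only those of the first paragraph. Any other two vertices have exactly $r$ conflicts if they are joined by an arc, and one conflict for each common out-neighbour if they are not. All lists have size $(3+o(1))r$.

A colouring of $U_1\cup U_2$ must use every point. This leaves only the original lists on $W$, so there is no colouring of the whole graph. It has $35r/4+1$ vertices. Hence $f(g,\mu)\ge(3-o(1))r$ for some $\mu=(1+o(1))r$ and some $g$ with $\sqrt{6g}=(35/4+o(1))r$. It remains to note that $3>1.01\sqrt{35/4}$.
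\end{proof}

\section{Proof of Theorem~\ref{thm:surfaces}}\label{sec:proof}

We need two lemmas, whose proofs are deferred to the end of the section. The first colours a graph with few conflicts and leaves room to spare at every vertex.

\begin{lemma}\label{lem:greedy}
Let $G$ have lists of size $k$, at most $\mu$ conflicts per edge and at most $m$ conflicts in total, where $k\ge\max\{2\mu,30(\mu m)^{1/4}\}$. Suppose that the vertices are ordered so that the edges from any vertex to earlier vertices have at most $k^2/600$ conflicts in total. Then $G$ has a colouring in which, at every vertex, fewer than $3k/4$ colours are blocked by the colours of earlier neighbours.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $k=\max\{2\mu,\lceil30(\mu m)^{1/4}\rceil\}$. Order the vertices by non-increasing number of incident conflicts. The number of conflicts between the $i$th vertex and earlier vertices is at most
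\begin{equation}\label{eq:order}
\min\{\mu i,2m/i\}\le\sqrt{2\mu m}\le k^2/600,
\end{equation}
so Lemma~\ref{lem:greedy} applies.
\end{proof}

This is already enough to remove the logarithm from~\eqref{eq:old}, by the same reduction as in~\cite{DEKO}. With at least $8\mu$ colours, we may repeatedly delete vertices with at most seven neighbours and colour them last. If $n$ vertices and $e$ edges remain, then $4n\le e\le3(n+g)$, so $e\le12g$. Theorem~\ref{thm:edges} with $m\le12\mu g$ gives
\begin{equation}\label{eq:nolog}
f(g,\mu)\le\max\bigl\{8\mu,\lceil56\sqrt\mu\,g^{1/4}\rceil\bigr\}.
\end{equation}

To replace $8\mu$ by $P(\mu)$, we isolate the parts of the graph where two vertices have many common neighbours in a disc. Let $G$ be embedded on a surface. A {\em lens} is a closed disc bounded by a $4$-cycle $uxvy$ of $G$, with two opposite vertices $u,v$ designated as its {\em poles}, such that no edge $uv$ is drawn in the disc. We call $x$ and $y$ its {\em tips}. Given a graph $G'$ and $S\subseteq V(G')$, an edge of $G'$ is {\em $S$-relevant} if it has both ends in $S$, or if it joins $S$ to a vertex outside $S$ with at least two neighbours in $S$. Put $D=132$.

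\begin{lemma}\label{lem:structure}
Let $G$ be a graph with at least $g+3$ vertices, embedded on a surface of Euler genus $g$. There are lenses $\Delta_1,\dots,\Delta_r$ with pairwise disjoint interiors for which the following holds. The graph $G'$ obtained by deleting all vertices and edges in these interiors has a vertex order, with an initial segment $X$, such that
\begin{enumerate}
\item\label{it:tips} no tip is in $X$, no vertex is a tip of two of the lenses, and if a tip of $\Delta_i$ is a pole of $\Delta_j$ then $i<j$;
\item\label{it:core} at most $99(g+1)$ edges of $G'$ are $X$-relevant; and
\item\label{it:order} in $G'$, every vertex $v\notin X$ has at most $D$ neighbours $w$ such that $w$ or a neighbour of $w$ is earlier than $v$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
If $\mu<10^{12}\sqrt{g+1}$, then the theorem follows from~\eqref{eq:nolog} with $C_1=8\cdot10^6$. So assume that $\mu\ge10^{12}\sqrt{g+1}$. Let $G$ be embedded on a surface of Euler genus $g$, with lists of size $k=P(\mu)=2\mu+s$ and at most $\mu$ conflicts per edge. After adding isolated vertices if necessary, apply Lemma~\ref{lem:structure}. In the first two steps below, neighbours are taken in $G'$.

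\smallskip\noindent{\em Step 1: colouring $X$.}
Let $H$ be the graph formed by $X$ and the $X$-relevant edges. By~\ref{it:core} it has at most $m=99(g+1)\mu$ conflicts, and $k\ge2\mu\ge30(\mu m)^{1/4}$. For this step only, order $X$ by non-increasing number of incident conflicts in $H$, and put the other vertices of $H$ last. The vertices of $X$ satisfy~\eqref{eq:order}. By~\ref{it:order}, each other vertex has at most $D\mu\le k^2/600$ conflicts with earlier vertices.

Apply Lemma~\ref{lem:greedy} to $H$ and keep only the colouring of $X$. It blocks at most $3k/4$ colours at each vertex of $G'-X$. Indeed, this is guaranteed by the lemma for the vertices of $H$, and the others have at most one neighbour in $X$. For $v\in X$, let $A(v)$ consist of the colour of $v$ alone.

\smallskip\noindent{\em Step 2: reserving colours on $G'-X$.}
Following the order from Lemma~\ref{lem:structure}, we choose for each vertex $v$ of $G'-X$ a set $A(v)$ of $s$ colours from $L(v)$ such that
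\begin{itemize}
\item[(a)] no colour of $A(v)$ is blocked by a colour of $A(u)$, for any earlier neighbour $u$; and
\item[(b)] if $w$ is a later neighbour of $v$ and $w$ has a neighbour earlier than $v$, then each colour of $A(v)$ occurs in at most $4D$ conflicts of $vw$.
\end{itemize}
Let us count the colours of $v$ that violate~(a). If $v$ has neighbours in $X$, then together they block at most $3k/4$ colours. If not, the earliest neighbour of $v$ blocks at most $\mu\le3k/4$ colours. In either case, every other earlier neighbour $u$ had to respect~(b) on the edge $uv$, so $A(u)$ blocks at most $4Ds$ colours of $v$. By~\ref{it:order}, at most $3k/4+4D^2s$ colours violate~(a).

Again by~\ref{it:order}, at most $D\cdot\mu/(4D)=\mu/4$ colours violate~(b). So at least $\mu/4-4D^2s$ colours remain. This is at least $s$, since $s\le3\sqrt\mu$ and $\mu\ge10^{12}$. Thus the sets $A(v)$ can be chosen, and by~(a) every choice of one colour from each set is a colouring of $G'$.

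\smallskip\noindent{\em Step 3: filling in the lenses.}
Give each vertex $v$ of $G'$ that is not a tip any colour from $A(v)$. Then treat $\Delta_1,\dots,\Delta_r$ in turn. By~\ref{it:tips}, when we reach a lens, its poles $u,v$ are coloured, its tips $x,y$ are not, and $|A(x)|=|A(y)|=s$.

Draw the part of $G$ in this lens in the plane, and add an edge $uv$, with no conflicts, outside the disc. Replace the conflicts on $ux$ and $vx$ by $\mu$ new conflicts on each, so that the colours of the poles block the $2\mu$ colours in $L(x)\setminus A(x)$. Do the same for $y$. By Corollary~\ref{cor:extend}, the colouring of the poles extends to this planar graph. The tips receive colours from $A(x)$ and $A(y)$, and no conflict occurs in the interior of the lens.

Every edge of $G$ is in $G'$ or in the interior of a lens, so at the end we have a colouring of $G$.
\end{proof}

We now prove the two lemmas. The first proof uses a potential with a moving barrier, an idea we borrow from Batson, Spielman and Srivastava~\cite{BSS}.

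\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
We colour the vertices in the given order. For an uncoloured vertex $v$, let $n_v$ be the number of conflicts on the edges from $v$ to coloured vertices. Let $b_v$ be the number of these conflicts that use the colour actually chosen at the coloured end. At most $b_v$ colours of $v$ are blocked. Put $\beta=7k/10$, and define
\[
\sigma_v=\beta+\frac{30n_v}{k}-b_v,\qquad \phi(\sigma)=\max\Bigl\{0,\frac1\sigma-\frac1\beta\Bigr\}\quad(\sigma>0).
\]
We maintain that $\sigma_v>0$ for every uncoloured $v$, and that
\begin{equation}\label{eq:potential}
\sum_{v\text{ uncoloured}}\phi(\sigma_v)\le\frac{30m'}{k\beta^2},
\end{equation}
where $m'$ is the number of conflicts on edges with at least one coloured end. Both conditions hold at the start. As $n_v\le k^2/600$, the first gives $b_v<\beta+k/20=3k/4$, which is what we need.

Let $u$ be the next vertex. For an uncoloured neighbour $v$, let $j_v$ be the number of conflicts of $uv$, and let $\xi_v(a)$ be the number of them that use the colour $a$ at $u$. Call $a$ {\em safe} if it is not blocked and $\xi_v(a)\le5\sigma_v/6$ for every such $v$.

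If $\sigma_v\ge3k/5$, then $5\sigma_v/6\ge\mu$ and $v$ imposes no restriction. Otherwise $\sigma_v<6\beta/7$, so $\phi(\sigma_v)\ge1/(7\sigma_v)$, and $v$ rules out at most $6\mu/(5\sigma_v)\le9\mu\phi(\sigma_v)$ colours. By~\eqref{eq:potential}, the uncoloured neighbours rule out at most $270\mu m/(k\beta^2)<k/20$ colours in total, where we used $\mu m\le(k/30)^4$. So at least $k/4-k/20=k/5$ colours are safe.

Give $u$ a uniformly random safe colour $a$. Fix an uncoloured neighbour $v$, and write $\xi=\xi_v(a)$ and $\tau=\sigma_v+30j_v/k$. The new value of $\sigma_v$ is $\tau-\xi\ge\tau/6>0$. Moreover,
\[
\phi(\tau-\xi)-\phi(\tau)\le\frac1{\tau-\xi}-\frac1\tau\le\frac{6\xi}{\tau^2}.
\]
Since $\mathbb E\,\xi\le5j_v/k$, we obtain
\[
\mathbb E\,\phi(\tau-\xi)\le\phi(\tau)+\frac{30j_v}{k\tau^2}.
\]
If $\tau\le\beta$, then $\phi(\sigma_v)-\phi(\tau)=30j_v/(k\sigma_v\tau)$, so the right-hand side is at most $\phi(\sigma_v)$. If $\tau>\beta$, then it is at most $30j_v/(k\beta^2)$. In both cases the expected increase of $\phi(\sigma_v)$ is at most $30j_v/(k\beta^2)$. As $m'$ increases by $\sum_vj_v$, some safe colour preserves~\eqref{eq:potential}.
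\end{proof}

In the last proof the order is built from back to front, as in the proof by Chen and Schelp~\cite{ChSc} that planar graphs have bounded arrangeability. We cut out lenses whenever they appear.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We maintain a sequence of lenses with disjoint interiors, the graph $G'$ left after deleting these interiors, a set $S$ of at least $g+3$ vertices with $G[S]\subseteq G'$, and an order on $V(G')\setminus S$. Initially there are no lenses and $S=V(G)$. Call a lens {\em eligible} if
\begin{itemize}
\item its boundary is a cycle of $G'$ and its interior contains a vertex of $G'$;
\item as a subset of the surface, it meets $G[S]$ exactly in its two poles; and
\item in $G'$, its tips have no neighbours in $S$ other than the poles.
\end{itemize}
We repeatedly apply the first of the following rules that is available.
\begin{itemize}
\item[(R1)] If there is an eligible lens, choose one, $\Delta$, that is maximal under inclusion. Since its boundary lies in $G'$, each lens of the sequence is either contained in $\Delta$ or has its interior disjoint from $\Delta$. Discard those of the first kind, put $\Delta$ at the front of the sequence, and update $G'$.
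\item[(R2)] If $|S|>g+3$, choose a vertex of $S$ incident with the fewest $S$-relevant edges of $G'$. Remove it from $S$ and put it at the front of the order.
\end{itemize}
Neither $G'$ nor $S$ ever grows, and each step shrinks one of them, so the process stops. We then set $X=S$ and place its vertices first.

\smallskip
We first verify~\ref{it:tips}. When a lens is chosen, its poles are in $S$ and its tips are not. So no tip is in $X$. Moreover, if a tip of $\Delta_i$ is a pole of $\Delta_j$, then $\Delta_i$ was chosen after $\Delta_j$, and so $i<j$.

Suppose that the lens $\Delta$ chosen in~(R1) shares a tip $x$ with an older lens $\Delta'$ that is not discarded. The poles $u,v$ of $\Delta$ were already neighbours of $x$ in $S$ when $\Delta'$ was chosen, so they are also the poles of $\Delta'$. If the two lenses share their other tip too, then $\Delta\cup\Delta'$ is the whole surface and $S=\{u,v\}$, which is impossible. Otherwise they meet exactly in the path $uxv$. Their union is then an eligible lens, contrary to the maximality of $\Delta$. This proves~\ref{it:tips}.

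\smallskip
Next we claim that, whenever there is no eligible lens, $G'$ has at most $33(n+g)$ $S$-relevant edges, where $n=|S|$. At most $3(n+g)$ of them lie in $G[S]$. Let $W$ be the set of vertices of $G'-S$ with at least three neighbours in $S$, and suppose that $e$ edges of $G'$ join $W$ to $S$. Then $3|W|\le e\le2(n+|W|+g)$, so $e\le6(n+g)$.

Let $U$ be the set of vertices of $G'-S$ with exactly two neighbours in $S$. Form an embedded multigraph $M$ from $G[S]$ by adding one edge for each $w\in U$, drawn along the path of length two through $w$. At most $6(n+g)$ of the added edges share a digon with an edge of $G[S]$. Suppose that $|U|>12(n+g)$. By Lemma~\ref{lem:digons}, the edge of some $w\in U$ has a digon on each side, and the other edges of these two digons come from vertices $x,y\in U$. We have $x\ne y$, since otherwise the two closed digons would cover the surface and $n$ would be $2$. Their union is therefore an eligible lens with tips $x,y$ and with $w$ in its interior, a contradiction. So at most $24(n+g)$ edges join $U$ to $S$, and the claim follows.

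At the end $n=g+3$, so the claim gives~\ref{it:core}. When~(R2) is applied we have $n>g$, so the chosen vertex $v$ is incident with at most $2\cdot33(n+g)/n\le D$ relevant edges. At that moment $S$ contains $v$ and all vertices that precede $v$ in the final order, and it contains none that follow $v$. Hence $vw$ was $S$-relevant for every neighbour $w$ counted in~\ref{it:order}. This proves~\ref{it:order}.
\end{proof}

\end{document}
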